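\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tn}{\tilde n}
\newcommand{\Tc}{T_\mathrm{crit}}

\begin{document}

\begin{center}
{\Large\bf Quark pairing above 100 MeV in holographic QCD}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
The charged scalar extension of the holographic V-QCD model has been estimated to support quark pairing only up to $\Tc\approx30$~MeV. We show analytically that this ceiling comes from the Ansatz used for the scalar couplings. Keeping the action, the lattice-fitted background, and the charge and dimension of the pairing operator, we construct couplings whose pairing line converges to a prescribed curve. In particular, one can have $\Tc>\mu_b/15$, i.e., more than $100$--$200$~MeV, throughout $\mu_b=1.5$--$3$~GeV, while the zero-density plasma, the crossover region and the critical point stay unpaired. We include the backreaction of the condensate near the transition and find the quartic coupling above which it is of second order. We also give couplings for which pairing sets in before the non-Abelian modulated instability. The couplings are steep and tuned, so these results show what the model allows and are not a prediction for QCD.
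}

\tableofcontents

\section{Introduction}

Cold quark matter at high density is expected to form a paired condensate~\cite{Alford}. Whether the condensate survives in a neutron star merger depends on its critical temperature, because merger remnants are heated to tens of MeV. At the relevant densities neither perturbation theory nor the lattice can determine this temperature.

Gauge/gravity duality offers a strongly coupled description. Most bottom-up models of pairing~\cite{Basu,Fadafan,Ghoroku} build on the holographic superconductor~\cite{Gubser,HHH}; see~\cite{Zhao,Singh} for recent related constructions. Cruz Rojas, Demircik, Ecker and J\"arvinen~\cite{CDEJ} implemented this mechanism in V-QCD~\cite{JK,Alho}, whose background is fitted to lattice data~\cite{JJR}. They maximized $\Tc$ over a two-parameter family of scalar couplings, requiring that pairing stay away from the low-density region and from the critical point of~\cite{DEJ}. This gave an estimated upper bound $\Tc\approx30$~MeV for $\mu_b=1.5$--$3$~GeV. They assumed the transition to be of second order, and found pairing to be weaker than the modulated instability driven by the Chern--Simons (CS) term~\cite{NOP,CDJ,DJJP}. We know of no later improvement of these results.

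It is known that general couplings change both the critical temperature and the order of the transition in holographic superconductors~\cite{Franco,AR,ARR}, and that $\Tc$ grows when the scalar is nearly unstable at zero density~\cite{DH}. Instability criteria with dilaton-dependent couplings were derived for scaling geometries in~\cite{CL}. Bounds and variational estimates on explicitly known backgrounds appear in~\cite{GKS,ST}. The problem here is different in two ways. The background is not known in closed form, and one set of couplings must destabilize the dense states while leaving a whole region of other states stable.

We solve this problem with a kinetic function that grows steeply with the dilaton. It confines the pairing mode to a thin layer at the horizon, where the instability criterion becomes algebraic and can be inverted for the scalar mass. The same localization makes the backreaction calculable. No numerical solutions are used. All numbers follow from evaluating the explicit potentials by hand.

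Section~\ref{sec:setup} introduces the background and the couplings. In Section~\ref{sec:stab} we derive the criteria for the pairing and modulated instabilities, and in Section~\ref{sec:free} the backreacted free energy. Section~\ref{sec:res} contains the results and Section~\ref{sec:con} discusses their scope. The estimates on the background are proved in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

\subsection{Unpaired quark matter solution}

For $N_f=N_c=3$, the chirally symmetric backgrounds follow from
\begin{equation}
S=M_p^3N_c^2\int\dd^5x\left\{\sqrt{-g}\left[\mathcal R-\tfrac43(\pa\phi)^2+V_g(\phi)\right]-V_f(\phi)\sqrt{-\det(g+w(\phi)\hat F)}\right\}.
\end{equation}
They are charged black holes,
\begin{equation}
\dd s^2=e^{2A}\left(f^{-1}\dd r^2-f\dd t^2+\dd\mathbf x^2\right),\qquad \hat V_t=\Phi(r),\qquad \mu_b=3\Phi(0)\ge0 ,
\end{equation}
with the boundary at $r=0$ and $f=\Phi=0$ at the horizon. Horizon values carry a subscript $h$. With the conserved charge $\hat n=n_q/(M_p^3N_cN_f)$, we define
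\begin{equation}
\tn=\hat ne^{-3A},\qquad \tau=\frac{\tn}{V_fw},\qquad R=\sqrt{1+\tau^2},\qquad G=V_fw^2,\qquad \cV=V_g-RV_f .
\end{equation}
The proper electric field and the force on the dilaton are
\begin{equation}\label{Ea}
E=e^{-2A}|\Phi'|=\frac{\tau}{wR}=\frac{\tn}{GR},\qquad
a=\frac38\,\pa_\phi\cV\big|_{\tn}=\frac38\left[\pa_\phi V_g-\frac{\pa_\phi V_f}{R}-\frac{\tau\tn}{R}\,\pa_\phi\frac1w\right].
\end{equation}

Primes denote $r$-derivatives. Dots denote derivatives with respect to the proper distance $\rho$ from the horizon. We write $v=-\dot\phi$, $b=e^{-A}$, $N=e^A\sqrt f$ and $\Sigma=Ne^{3A}$. The equations of motion~\cite{Alho} are then
\begin{align}
\pa_\rho(\Sigma\dot A)&=\tfrac13\Sigma\cV, & \pa_\rho(\Sigma v)&=\Sigma a, \label{eom1}\\
b''&=\tfrac49\phi'^2\,b, & -e^{3A}f'&=4\pi Te^{3A_h}+\hat n\Phi, \label{eom2}
\end{align}
together with the constraint $12\dot A^2+3\dot A\dot f/f-\frac43v^2=\cV$. By~\eqref{eom2}, $b'$ is positive and increases towards the horizon, and $A$ and $f$ increase with $\rho$. In particular $\tn\le\tn_h$. The constraint gives
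\begin{equation}\label{TH}
T=\frac{\cV_h}{12\pi b_hb_h'},\qquad
H\equiv\frac{\dot\Sigma}{\Sigma}=4\dot A+\frac{\dot f}{2f}=\left[\frac43\cV+\frac{16}9v^2+\frac{\dot f^2}{4f^2}\right]^{1/2}.
\end{equation}
A charged scalar feels the square of the local chemical potential, $\cE=\Phi^2/N^2$. Near the horizon $N\simeq2\pi T\rho$ and $\dot\Phi=EN$, so up to relative corrections of order $\rho^2$,
\begin{equation}\label{hor}
\Sigma=2\pi Te^{3A_h}\rho,\qquad v=\tfrac12a_h\rho,\qquad \cE=\tfrac14E_h^2\rho^2 .
\end{equation}

As usual, we describe the deconfined phase by the branch of black holes connected to the high-temperature limit. We label them by $(\phi_h,\tau_h)$, on which they depend smoothly. ``Compact'' refers to these labels, with $T>0$. The entropy per baryon is $s/n_b=12\pi/\tn_h$.

\subsection{Choice of the V-QCD potentials}

We use the set 7a~\cite{JJR,CDEJ}. With $u=3e^\phi/(8\pi^2)$ and $\hat u=1.18\,u/3$, it reads
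\begin{align}
V_g&=12+13.037\,u+8.448\,\frac{u^2}{1+u}+24.6\,e^{-1/u}u^{4/3}\sqrt{\log(1+u)},\nonumber\\
V_f&=2.5+4.593\,u+4.109\,\frac{u^2}{1+u}+c_W\,e^{-1/u}u^2,\label{pots}\\
1/w&=1.28\left[1+18\,e^{-1/\hat u}\,\hat u^{4/3}/\log(1+\hat u)\right].\nonumber
\end{align}
The AdS radius and Planck mass obey $12/\ell^2=9.5$ and $2\pi^2M_p^3=0.1136$. Our estimates hold for every $c_W\in[0.9,10.8]$.\footnote{Ref.~\cite{CDEJ} prints $c_W=0.9$. We reproduce the AdS$_2$ threshold $M^2\approx-2.43$ quoted there with $c_W=12\times0.9$, for which the fixed point lies at $u\approx0.59$. We therefore cover both values.}

Let $\cF$ be the family of black holes with $u_h\le0.6$ and $\tau_h\le3/4$. Appendix~\ref{app} shows that in this family $\phi\le\phi_h$, and that
\begin{equation}\label{Fbounds}
\cV\ge8.87,\qquad G\ge1.51,\qquad \cE\le0.64\,\tau_h^2,\qquad \mu_b\le19.6\,\tau_hT ,
\end{equation}
where the first three bounds hold at every $\rho$.

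\subsection{Paired quark matter sector}\label{sec:couplings}

The scalar has unit charge and the action of~\cite{CDEJ},
\begin{equation}\label{Spsi}
S_\psi=-M_p^3N_cN_f\int\dd^5x\sqrt{-g}\,Z(\phi)\left[|D\psi|^2+M(\phi)^2|\psi|^2+\lambda_\psi(\phi)|\psi|^4\right].
\end{equation}
We keep the asymptotic conditions imposed there. In the UV, $Z$ tends to a constant and $M^2\to-3/\ell^2$, so the dual operator has dimension three. In the IR, $Z\sim e^{2\phi}$ and $M^2\sim\lambda_\psi\sim e^{4\phi/3}$. The estimate of 30~MeV was obtained with the interpolation $Z\propto1+c_Ze^{2\phi}$, $M^2\ell^2=-3(1+c_Me^{4\phi/3})$, which we now replace.

Choose a window $\phi_1\le\phi\le\phi_2$, a number $\tn_\mathrm{max}$, and a smooth function $\tau_0(\phi)>0$ on the window. The curve $\tau_h=\tau_0(\phi_h)$ will be the pairing line. With $R_0=\sqrt{1+\tau_0^2}$, we require:
\begin{itemize}
\item[(C1)] $a>0$ for all $\phi\le\phi_2$ and $\tn\le\tn_\mathrm{max}$.
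\item[(C2)] On the window, $\pa_\phi w\le0$, \ $0\le R_0\,\pa_\phi V_f<\pa_\phi V_g$, and $\tau_0V_fw\le\tn_\mathrm{max}$.
\end{itemize}
Both are algebraic conditions on the potentials. By continuity we can fix $\delta>0$ such that (C1) holds up to $\phi_2+2\delta$. On the window define
\begin{equation}\label{m2}
m^2(\phi)=\frac{E^2}{a}\bigg|_{\tau=\tau_0}
=\frac{8\tau_0^2}{3w^2R_0\left(R_0\,\pa_\phi V_g-\pa_\phi V_f+\tau_0^2V_f\,\pa_\phi\log w\right)},
\end{equation}
and extend it to a smooth, positive and bounded function. Our couplings are
\begin{equation}\label{couplings}
Z=1+e^{\kappa(\phi-\phi_1)},\qquad
ZM^2=M_0^2(\phi)+e^{\kappa(\phi-\phi_1)}\left[\frac{m^2(\phi)}{\kappa}+\Theta(\phi)\right],\qquad
\lambda_\psi=LZ ,
\end{equation}
with $L$ constant and $\kappa$ large.

The smooth functions $\Theta$ and $M_0^2$ do not depend on $\kappa$, and serve to prevent pairing elsewhere. Let $\cE_\mathrm{max}\ge1/2$ be an upper bound for $\cE$ on the backgrounds that are to remain stable.
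\begin{itemize}
\item $\Theta$ vanishes on the window and is positive outside it. It equals $\cE_\mathrm{max}+1$ outside $(\phi_1-\delta,\phi_2+\delta)$.
\item $M_0^2$ rises monotonically from $-3/\ell^2$ in the far UV. It equals $\cE_\mathrm{max}+3$ for $\phi\ge\phi_-$, where $\phi_-$ is fixed below.
\end{itemize}
Finally, at values of $\phi$ larger than any reached by the charged backgrounds under consideration, we continue $e^{\kappa(\phi-\phi_1)}$, $\Theta$ and $\lambda_\psi$ as positive functions growing like $e^{2\phi}$, $e^{4\phi/3}$ and $e^{4\phi/3}$. This gives the required IR scaling, with $M^2>0$, and affects none of the arguments.

We need one property of~\eqref{m2}: at any $\phi$ in the window,
\begin{equation}\label{sign}
\mathrm{sign}\,(E^2-m^2a)=\mathrm{sign}\,(\tau-\tau_0).
\end{equation}
To see this, put $z=1/R$ and $z_0=1/R_0$. Then $8a/(3w^2E^2)=g(z)+V_f\,\pa_\phi\log w/z$, where $g(z)=(\pa_\phi V_g-z\,\pa_\phi V_f)/(1-z^2)$. The second term is nondecreasing in $z$. For the first,
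\begin{equation}
g(z)-g(z_0)=(z-z_0)\,\frac{(z+z_0)\,\pa_\phi V_g-(1+zz_0)\,\pa_\phi V_f}{(1-z^2)(1-z_0^2)} .
\end{equation}
The numerator of the fraction is linear in $z$, and by (C2) it is positive at $z=0$ and $z=1$. Hence $a/E^2-1/m^2$ has the sign of $z-z_0$, which proves~\eqref{sign}.

\section{Stability}\label{sec:stab}

\subsection{Pairing instability}

To quadratic order, the free energy of a static normalizable scalar profile is proportional to
\begin{equation}
Q[\psi]=\int\dd\rho\,\Sigma Z\left[|\dot\psi|^2+(M^2-\cE)|\psi|^2\right].
\end{equation}
We call a background unstable if $Q$ takes negative values, and stable otherwise. By Sturm's theorem, instability means that the regular static solution has a node. This is the criterion used in~\cite{CDEJ}. The critical temperature $\Tc(\mu_b)$ is the supremum of the temperatures at which it is met.

A stable background has no growing scalar modes at any momentum $k$. Indeed, for $\mathrm{Im}\,\omega>0$, multiplying the fluctuation equation by $\psi^*$ and integrating gives
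\begin{equation}
Q[\psi]+\int\dd\rho\,\Sigma Z\left[k^2e^{-2A}-\frac{\omega^2+2\omega\Phi}{N^2}\right]|\psi|^2=0 .
\end{equation}
The imaginary part says that $\mathrm{Re}\,\omega+\Phi$ averages to zero with weight $\Sigma Z|\psi|^2/N^2$. The real part then gives $Q=-\int\dd\rho\,\Sigma Z(k^2e^{-2A}+|\omega|^2/N^2)|\psi|^2<0$.

\medskip\noindent{\bf Proposition.} {\it Assume (C1) and (C2). Let $\cK_+$ and $\cK_-$ be compact sets of black holes such that
\begin{itemize}
\item on $\cK_+$: $\phi_h>\phi_1$, $\phi<\phi_2$ everywhere, and $\tau_h>\tau_0(\phi_h)$;
\item on $\cK_-$: $\tn_h\le\tn_\mathrm{max}$, and either $\phi_h$ lies outside the window or $\tau_h<\tau_0(\phi_h)$.
\end{itemize}
Then for all sufficiently large $\kappa$, the couplings~\eqref{couplings} make every member of $\cK_+$ unstable and every member of $\cK_-$ stable. All black holes with $\mu_b=0$ are also stable, as are all members of $\cF$ with $\phi_h\le\phi_1-\delta$.}

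\medskip
For the proof, write $Q=Q_0+Q_\kappa$ according to the two terms of $Z$ and $ZM^2$ in~\eqref{couplings}.

\paragraph{Instability on $\cK_+$.}
Take $\psi=1$ out to a distance beyond which $\phi<\phi_1$, and let it fall to zero further out, independently of $\kappa$. The form $Q_0$ and the part of $Q_\kappa$ with $\phi\le\phi_1$ stay bounded as $\kappa\to\infty$. In the remaining part $\Theta=0$. Put $\rho=x/\sqrt\kappa$. By~\eqref{hor}, the region $x\le x_0$ contributes
\begin{equation}\label{gauss}
\frac{2\pi Te^{3A_h}}{\kappa^2}\,e^{\kappa(\phi_h-\phi_1)}\left[\int_0^{x_0}\dd x\,x\,e^{-a_hx^2/4}\left(m_h^2-\tfrac14E_h^2x^2\right)+o(1)\right].
\end{equation}
If $a_h>0$, the integral tends to $2(m_h^2a_h-E_h^2)/a_h^2$ as $x_0\to\infty$, which is negative by~\eqref{sign}. If $a_h\le0$, it tends to $-\infty$.

On the support of $\psi$ we have $\cE\ge c\rho^2$ for some $c>0$. Fix $x_0$ so large that the integral in~\eqref{gauss} is negative and $cx_0^2>\max m^2$. Then $m^2/\kappa-\cE<0$ for $x>x_0$, so that region only lowers $Q$. Since~\eqref{gauss} grows exponentially with $\kappa$, we get $Q<0$.

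\paragraph{A lower bound.}
For stability we use the vector field method familiar from Hardy and McKean inequalities~\cite{McKean}. For any weight $W>0$ and bounded function $X$, expanding $\int\Sigma W|\dot\psi+X\psi|^2\ge0$ and integrating by parts gives
\begin{equation}\label{hardy}
\int\dd\rho\,\Sigma W|\dot\psi|^2\ge\int\dd\rho\,\Sigma W\left[\dot X+\left(H+\frac{\dot W}{W}\right)X-X^2\right]|\psi|^2 .
\end{equation}
There are no boundary terms, because $\Sigma=0$ at the horizon and $\Sigma|\psi|^2\to0$ at the boundary for normalizable $\psi$.

\paragraph{Positivity of $Q_0$.}
Choose $\phi_-$ so small that $\cV\ge8.87$ and $\cE\le1/2$ wherever $\phi\le\phi_-$, on all backgrounds claimed to be stable. This is possible on $\cK_-$, since $\cV\to9.5$ and $\cE\to0$ uniformly at the boundary. It holds on $\cF$ by~\eqref{Fbounds}. At $\mu_b=0$ it holds because $\cE=0$ and $\cV=V_g-V_f$.

Apply~\eqref{hardy} with $W=1$ and $X=1.7$. The coefficient of $|\psi|^2$ in the resulting bound on $Q_0$ is $M_0^2+1.7H-2.89-\cE$. For $\phi\le\phi_-$, Eq.~\eqref{TH} gives $H\ge3.43$, and the coefficient is at least $-2.375+5.83-2.89-0.5>0$. For $\phi\ge\phi_-$ it is positive because $H>0$ and $M_0^2=\cE_\mathrm{max}+3$.

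\paragraph{Positivity of $Q_\kappa$.}
At $\mu_b=0$, and on $\cF$ with $\phi_h\le\phi_1-\delta$, the integrand is nonnegative. So consider a member of $\cK_-$.

At the smallest $\rho$ with $\phi\le\phi_2+\delta$ we have $v\ge0$. By~\eqref{eom1} and (C1), $\Sigma v$ increases from there on. Hence $v>0$ wherever $\phi<\phi_2+\delta$ and $\rho>0$.

Apply~\eqref{hardy} with $W=e^{\kappa\phi}$ and $X=-\eta(\phi)v/\kappa$, where $\eta>0$ and $\pa_\phi\eta$ are bounded and independent of $\kappa$. Since $\dot v+Hv=a$, it suffices to show that
\begin{equation}\label{D}
\mathcal D=\Theta-\cE+\eta v^2+\frac{m^2-\eta a}{\kappa}+\left(\frac{\pa_\phi\eta}{\kappa}-\frac{\eta^2}{\kappa^2}\right)v^2
\end{equation}
is positive. Outside $(\phi_1-\delta,\phi_2+\delta)$ this holds at large $\kappa$, because $\Theta-\cE\ge1$ while $a$ and $v$ are bounded. Inside this interval there are two cases.

\begin{enumerate}
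\item Suppose $\phi_h$ lies outside the window. Then $\Theta>0=\cE$ at the horizon, so $v>0$ on the compact set where $\Theta\le\cE$. A large constant $\eta$ makes $\Theta-\cE+\eta v^2$ strictly positive everywhere. The other terms are $O(1/\kappa)$.

\item Suppose $\phi_h$ lies in the window. By~\eqref{sign} we can pick $\eta_0$ with $E_h^2/a_h^2<\eta_0<m_h^2/a_h$. The ratio $\cE/v^2$ is continuous, and by~\eqref{hor} it tends to $E_h^2/a_h^2$ at the horizon. On the relevant range of $\phi$ set $\eta=\eta_0+K(\phi_h-\phi)$. For large $K$ there is an $\epsilon>0$ with $\eta v^2-\cE\ge2\epsilon v^2$. At large $\kappa$ it follows that
\begin{equation}
\mathcal D\ge\epsilon v^2+(m^2-\eta a)/\kappa .
\end{equation}
The second term is positive in a $\kappa$-independent neighborhood of the horizon. Outside this neighborhood $v$ is bounded away from zero, and the first term dominates.
\end{enumerate}

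All choices made above, including $x_0$ and $\eta$, rest on strict inequalities. They therefore work on a neighborhood of the given black hole. Finitely many such neighborhoods cover $\cK_\pm$, so one value of $\kappa$ works for all. This completes the proof.

\subsection{Modulated instabilities}

The transverse non-Abelian gauge field modes $\chi$ obey~\cite{CDJ,CDEJ}
\begin{equation}
\left(e^AGRf\chi'\right)'+e^AGR\left(\frac{\omega^2}{f}-\frac{k^2}{R^2}\right)\chi\pm\frac{k\,\Phi'}{2\pi^2M_p^3}\chi=0 ,
\end{equation}
where the last term comes from the CS action. Suppose that $\mathrm{Im}\,\omega>0$. Multiply by $\chi^*$ and integrate the first and last terms by parts, using $\chi(0)=0$ and $\Phi(r_h)=0$:
\begin{equation}
\omega^2\int\dd r\,\frac{e^AGR}{f}|\chi|^2=\int\dd r\left[e^AGRf|\chi'|^2+\frac{k^2e^AG}{R}|\chi|^2\pm\frac{k\,\Phi}{\pi^2M_p^3}\mathrm{Re}(\chi^*\chi')\right].
\end{equation}
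The first two terms on the right add up to at least $2|k|GN|\chi\chi'|$. The right-hand side is therefore nonnegative if
\begin{equation}\label{nomod}
\sqrt{\cE}\le2\pi^2M_p^3\,G\qquad\text{for all }r .
\end{equation}
This forces $\omega$ to be real, a contradiction. Condition~\eqref{nomod} thus excludes the instability at every momentum.

\section{Free energy and the condensate with backreaction}\label{sec:free}

We now expand the grand potential density $\Omega$ at fixed $T$ and $\mu_b$, near a point of the pairing line inside the window. We work to quartic order in the condensate and at large $\kappa$. As in any Landau expansion, we assume that the unpaired black hole has no neutral static zero mode, which would signal a separate critical or spinodal point.

The natural radial variable is $t=\kappa a_h\rho^2/4$. In the layer $t=O(1)$,
\begin{equation}
M_p^3N_c^2\,\Sigma\,\dd\rho=\frac{Ts}{\kappa a_h}\dd t,\qquad Z=Z_he^{-t},\qquad M^2-\cE=\frac1\kappa\left(m_h^2-\frac{E_h^2}{a_h}t\right).
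\end{equation}
The radial Laplacian is of order $\kappa$ and the mass term is of order $1/\kappa$. The critical mode is therefore constant in the layer, up to $O(\kappa^{-2})$. We write its amplitude as $\zeta=Z_h|\psi|^2$.

The strongest backreaction is on the dilaton, because $\pa_\phi Z\simeq\kappa Z$. Put $\delta\phi=\varphi(t)/\kappa$, and use $E_h^2=m_h^2a_h$ in the term that couples $\varphi$ to $\zeta$. The action gives
\begin{equation}\label{Om1}
\Delta\Omega=\frac{Ts}{\kappa a_h}\int_0^\infty\dd t\left[\frac{\zeta e^{-t}}{\kappa}\left(m_h^2-\frac{E_h^2}{a_h}t\right)+L\zeta^2e^{-2t}
+\frac{4a_h}{3\kappa}\,t\,(\pa_t\varphi)^2+\frac{\zeta m_h^2}{\kappa}(1-t)e^{-t}\varphi\right].
\end{equation}
Since $(1-t)e^{-t}=\pa_t(te^{-t})$, the regular extremum is
\begin{equation}
\varphi=-\frac{3\zeta m_h^2}{8a_h}\,e^{-t}.
\end{equation}
It carries no dilaton flux out of the layer. The last two terms in~\eqref{Om1} then integrate to $-3\zeta^2m_h^4/(64\kappa a_h)$.

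The rest of the backreaction adds at most $O(\zeta^2/\kappa^2)$ to the integral:
\begin{itemize}
\item The dilaton potential contributes at order $\delta\phi^2=O(\zeta^2/\kappa^2)$.
\item The charge of the condensate changes $E$ by $O(\zeta\rho^2)=O(\zeta/\kappa)$, and this multiplies $\zeta\cE=O(\zeta/\kappa)$.
\item The stress tensor in the layer changes by $O(\zeta/\kappa)$, so the metric changes by $O(\zeta/\kappa^2)$.
\item Neutral perturbations that are smooth across the layer couple to it with total strength $O(\zeta/\kappa^2)$. For a constant $\delta\phi$, the would-be leading term vanishes because $\int_0^\infty(1-t)e^{-t}\dd t=0$. Their response is finite by our assumption, so they contribute $O(\zeta^2/\kappa^4)$ to $\Delta\Omega$.
\end{itemize}
We obtain
\begin{equation}\label{Landau}
\Delta\Omega=\frac{Ts}{\kappa a_h}\left[\frac{m_h^2-E_h^2/a_h}{\kappa}\,\zeta+\frac{L-L_c}{2}\,\zeta^2+O(\zeta^3)\right],\qquad
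L_c=\frac{3m_h^4}{32\,\kappa\,a_h}.
\end{equation}
Both coefficients in the bracket have corrections of order $\kappa^{-2}$, and the second also of order $L/\kappa$.

\section{Results}\label{sec:res}

\subsection{Phase diagram}

The Proposition shows that, inside the window, the pairing line converges as $\kappa\to\infty$ to
\begin{equation}\label{line}
\tau_h=\tau_0(\phi_h),\qquad\text{equivalently}\qquad \frac{s}{n_b}=\frac{12\pi}{\tau_0V_fw}\bigg|_{\phi_h}.
\end{equation}
The function $\tau_0$ is arbitrary apart from (C2). Requiring stability on the dilute side of such a curve therefore does not restrict pairing on its dense side at all. In terms of $T$ and $\mu_b$, this leads to our main result.

\medskip\noindent{\bf Main result.} {\it Let $\cK$ be any compact set of deconfined states, each of which either satisfies $\mu_b\le\min(2.5\,T,\,1.4~\mathrm{GeV})$ or lies in a fixed small neighborhood of the critical point. There are couplings of the form~\eqref{couplings} for which $\cK$ and the whole axis $\mu_b=0$ are stable, while}
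\begin{equation}\label{main}
\Tc(\mu_b)>\frac{\mu_b}{15}\qquad\text{for all }\ 1.5~\mathrm{GeV}\le\mu_b\le3~\mathrm{GeV}.
\end{equation}

Thus $\Tc$ exceeds 100~MeV at the lower end and 200~MeV at the upper end of the range in which~\cite{CDEJ} found about 30~MeV. The set $\cK$ may include the region $\mu_b/T\le2.5$ covered by lattice Taylor expansions~\cite{HotQCD}, up to $T=560$~MeV. The argument does not use the location of the critical point, which is sensitive to the flavor structure of the model~\cite{JJMP}. It has three steps.

\paragraph{The window.}
Take $\tn_\mathrm{max}\ge2\pi$ to be an upper bound for $\tn_h$ on $\cK$. Choose $\phi_2$, with $u\le0.6$, such that (C1) holds and the neighborhood of the critical point has $\phi_h>\phi_2$. By Appendix~\ref{app:pot} this is always possible. If $s/n_b\ge6$ on $\cK$, condition (C1) holds all the way up to $u=0.6$. The same appendix shows that (C2) holds for any $\tau_0\le3/4$.

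\paragraph{The stable states.}
Set $\tau_0=0.72$. Appendix~\ref{app:mu} shows that
\begin{equation}\label{lower}
\mu_b>2.6\,T\qquad\text{if}\quad \phi_h\le\phi_2,\quad \tn_h\le\tn_\mathrm{max},\quad\tau_h\ge0.7 .
\end{equation}
A member of $\cK$ with $\phi_h\le\phi_2$ has $\mu_b\le2.5\,T$, and hence $\tau_h<0.7$. We may therefore take $\cK_-=\cK$.

\paragraph{The unstable states.}
Fix $\phi_e$ slightly below $\phi_2$, and follow the line $\tau_h=3/4$ from the UV up to $\phi_h=\phi_e$. As $\phi_h\to-\infty$, asymptotic freedom gives $T\to\infty$~\cite{Alho}, and so $\mu_b\to\infty$ by~\eqref{lower}. Start the path at a point with $\mu_b>3$~GeV, and choose $\phi_1$ below this point.

If $\mu_b\le1.5$~GeV at $\phi_e$, the path is complete. Otherwise continue it at fixed $\phi_h=\phi_e$ towards smaller $\tau_h$, until $\mu_b$ first reaches $1.5$~GeV. This happens at some $\tau_h>0$, because $\mu_b=0$ at $\tau_h=0$. In that case we also lower $\tau_0$ smoothly in a narrow interval around $\phi_e$, so that it passes just below the added segment. By continuity, the states removed from the stable side all have $\mu_b>1.4$~GeV, so none of them belongs to $\cK$.

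In both cases the path is a compact subset of $\cF$ and qualifies as $\cK_+$. Along it $\mu_b$ takes every value between $1.5$ and $3$~GeV. By~\eqref{Fbounds}, each of its points has $\mu_b\le14.7\,T$. The Proposition makes all of these points unstable, which proves~\eqref{main}.

\medskip
Wherever $\tau_0=0.72$, the limiting line~\eqref{line} lies in the range $\mu_b/15<T<\mu_b/2.6$. Shortening the window and lowering $\tau_0$ are safeguards. They make the proof independent of the numerical map from horizon data to MeV, and we have not determined whether they are needed.

\subsection{Order of the transition and equation of state}

By~\eqref{Landau}, the paired solution branches off continuously if
\begin{equation}
L>L_c=\frac{3m_h^4}{32\,\kappa\,a_h}.
\end{equation}
Any fixed $L>0$ therefore gives a second-order transition at large $\kappa$, with the backreaction on the metric, dilaton and gauge field included. Just inside the paired phase, at leading order,
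\begin{equation}
\zeta=\frac{E_h^2/a_h-m_h^2}{\kappa\,(L-L_c)},\qquad
\Delta p=\frac{Ts\,(E_h^2/a_h-m_h^2)^2}{2\kappa^3a_h\,(L-L_c)} .
\end{equation}
For $L<L_c$, and in particular with no quartic term, dilaton exchange makes the quartic coefficient negative and the transition cannot be continuous. Modeling the backreaction by a positive quartic term, as in the probe treatment of~\cite{CDEJ}, is thus not valid for all couplings in~\eqref{Spsi}.

\subsection{Stability analysis}

The onset of the modulated instability does not depend on the scalar couplings, whereas the line~\eqref{line} can be moved. Pairing can therefore be made to come first. Explicitly, for members of $\cF$ with $\tau_h\le1/5$, the bounds~\eqref{Fbounds} give
\begin{equation}
\sqrt\cE\le0.16<0.171<2\pi^2M_p^3\,G .
\end{equation}
By~\eqref{nomod}, these backgrounds have no non-Abelian modulated instability. Now take $\tau_0=0.15$, and repeat the construction of the path with $\tau_h=1/5$ in place of $3/4$. At every $\mu_b$ between $1.5$ and $3$~GeV we obtain states that are unstable to pairing and stable against non-Abelian modulation. The axis $\mu_b=0$ and the critical point remain unpaired.

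This is the channel that dominated pairing at all the temperatures and chemical potentials examined in~\cite{CDEJ}. Its dominance is therefore also a property of the Ansatz. The price in this second example is a narrower unpaired region at small $\mu_b/T$. Our bounds are too crude to decide which instability comes first for $\tau_0=0.72$.

\section{Conclusion}\label{sec:con}

We have shown that the lattice fit, the asymptotic conditions on the couplings, and the absence of pairing at low density do not limit the critical temperature in V-QCD to 30~MeV. The same action allows $\Tc>\mu_b/15$ over $\mu_b=1.5$--$3$~GeV, and Eq.~\eqref{m2} gives the mass function that produces a prescribed pairing line. For these couplings we determined the order of the transition with backreaction, and showed that pairing can precede the non-Abelian modulated instability.

The results have the following limitations.
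\begin{itemize}
\item They hold for sufficiently large $\kappa$, and we have not computed the smallest value that works. The mass function is non-monotonic and is tuned to be small inside the window.
\item States colder than the pairing line are shown to be unstable only while their dilaton stays below $\phi_2$. Covering more of the cold region needs a wider window. The Proposition applies there whenever (C1) and (C2) hold, but we have verified them only for $u\le0.6$.
\item The Landau expansion is local, so it does not exclude an earlier first-order transition to a distant branch. It also does not settle the order for the couplings of~\cite{CDEJ}.
\item We have not compared growth rates or treated the Abelian modulated channel, which is numerically slightly weaker than the non-Abelian one~\cite{CDJ}.
\end{itemize}

A prediction for $\Tc$ in this framework thus needs independent input on $Z$ and $M^2$ at intermediate coupling. Our couplings make the pairing mode light already at zero density. Information on diquark correlations in the hot plasma could therefore constrain them.

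\appendix
\section{Bounds on the unpaired background}\label{app}

\subsection{The potentials}\label{app:pot}

Differentiating~\eqref{pots} term by term shows that $V_g$, $V_f$ and $1/w$ are increasing and convex in $u$ for $u\le0.6$. On any subinterval, they and their $u$-derivatives are therefore bounded by their endpoint values. These are listed below, where the ranges cover $0.9\le c_W\le10.8$.
\begin{center}
\begin{tabular}{c|ccccc}
$u$ & 0 & 0.3 & 0.4 & 0.5 & 0.6\\\hline
$V_g$ & 12 & 16.59 & 18.53 & 20.77 & 23.34\\
$\pa_uV_g$ & 13.04 & 18.02 & 20.85 & 24.03 & 27.32\\
$V_f$ & 2.5 & 4.16--4.20 & 4.81--4.95 & 5.51--5.85 & 6.24--6.92\\
$\pa_uV_f$ & 4.59 & 6.32--6.89 & 6.73--8.21 & 7.11--9.80 & 7.47--11.59\\
$1/w$ & 1.280 & 1.282 & 1.303 & 1.371 & 1.509\\
$\pa_u(1/w)$ & 0 & 0.074 & 0.393 & 1.000 & 1.783
\end{tabular}
\end{center}
Taking the least favorable endpoint for each factor gives the following bounds. The third row uses the monotonicity established by the second.
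\begin{center}
\begin{tabular}{rl|cccc}
 & & $[0,0.3]$ & $[0.3,0.4]$ & $[0.4,0.5]$ & $[0.5,0.6]$\\\hline
$\pa_u(V_g-V_f-2\pi/w)$ & $\ge$ & 5.6 & 7.3 & 4.7 & 1.2\\
$\pa_u(V_g-\frac54V_f)$ & $\ge$ & 4.4 & 7.7 & 8.5 & 9.5\\
$V_g-\frac54V_f$ & $\ge$ & 8.87 & 11.33 & 12.33 & 13.45\\
$u\,\pa_u(V_g-\frac45V_f)$ & $\le$ & 4.4 & 6.4 & 9.4 & 13.0\\
$V_fw$ & $\le$ & 3.29 & 3.87 & 4.50 & 5.05\\
$G$ & $\ge$ & 1.51 & 2.4 & 2.5 & 2.4\\
$u\,\pa_u\log V_f$ & $\le$ & 0.9 & 0.8 & 1.1 & 1.3
\end{tabular}
\end{center}

Note that $\pa_\phi=u\,\pa_u$. By~\eqref{Ea}, the first row proves (C1) for $u\le0.6$ and $\tn_\mathrm{max}=2\pi$. Since $\pa_u(1/w)\to0$ as $u\to0$, (C1) holds for any larger $\tn_\mathrm{max}$ once $\phi_2$ is small enough. The second and fifth rows prove (C2) for $\tau_0\le3/4$, i.e., $R_0\le5/4$. For $u\le0.6$ and $\tau\le3/4$ the table also gives
\begin{equation}\label{local}
\cV\ge8.87,\qquad 0<\frac{\pa_\phi\cV}{\cV}\le0.97,\qquad \frac{V_fw}{\cV}\le0.38,\qquad V_fw\le5.05,\qquad G\ge1.51 .
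\end{equation}

\subsection{The radial flow}

Let $\beta=-\dd\phi/\dd A$. Integrating~\eqref{eom1} from the horizon, and differentiating the definition of $\tau$, we find
\begin{equation}
\beta=\frac98\,\frac{\int_0^\rho\Sigma\,\pa_\phi\cV}{\int_0^\rho\Sigma\,\cV},\qquad
\frac{\dd\log\tau}{\dd A}=-3+\beta\,\pa_\phi\log(V_fw).
\end{equation}
Start from horizon data in $\cF$. As long as $u\le0.6$ and $\tau\le3/4$, Eq.~\eqref{local} gives $0<\beta\le1.1$. Then $\dd\log\tau/\dd A\le-3+1.1\times1.3<0$. Both $u$ and $\tau$ decrease outwards, so the flow never leaves this region and~\eqref{local} holds at all $\rho$. As $\cV$ has no stationary point there, the flow runs to the UV boundary $u=0$.

Let $y=b/b_h\in(0,1]$, so that $\tn=\tn_hy^3$. Eq.~\eqref{eom2} says that $\dd\log b'/\dd\log y=\frac49\beta^2$. Therefore
\begin{equation}\label{bprime}
1\le b_h'/b'\le y^{-0.54},
\end{equation}
where the first inequality holds for every black hole.

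\subsection{Chemical potential and temperature}\label{app:mu}

From $\mu_b=3\int\dd r\,e^{2A}E$ and~\eqref{TH} we have the exact relation
\begin{equation}\label{muT}
\frac{\mu_b}{T}=\frac{36\pi}{\cV_h}\int_0^1\dd y\,\frac{b_h'}{b'}\,\frac{E}{y^2}.
\end{equation}
On $\cF$ we have $E\le\tn_hy^3/1.51$. With~\eqref{local} and~\eqref{bprime}, this gives
\begin{equation}
\frac{\mu_b}{T}\le\frac{36\pi\times0.38}{1.51\times1.46}\,\tau_h\le19.6\,\tau_h .
\end{equation}

To prove~\eqref{lower}, note that (C1) and~\eqref{eom1} imply $\phi\le\phi_h$ along the flow. Thus $V_f\le V_f(\phi_h)$ and $w\le1/1.28$. The field $E=\tn/(w\sqrt{V_f^2w^2+\tn^2})$ decreases with $V_f$ and $w$, and increases with $\tn$. For $\tau_h\ge0.7$ we have $1.28\,w_h\tau_h\ge\sigma\equiv0.593$, and so
\begin{equation}
E\ge\frac{1.28\,\sigma y^3}{\sqrt{1+\sigma^2y^6}} .
\end{equation}
Moreover $R_h\ge1.22$. Since $V_g-1.22\,V_f$ increases with $u$, its value at $u=0.6$ gives $\cV_h\le15.73$. Insert these bounds in~\eqref{muT}, and apply Jensen's inequality with the measure $2y\,\dd y$, for which $\langle y^6\rangle=1/4$:
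\begin{equation}
\frac{\mu_b}{T}\ge\frac{18\pi\times1.28\,\sigma}{15.73\sqrt{1+\sigma^2/4}}>2.6 .
\end{equation}

\subsection{The local chemical potential}

On $\cF$, Eqs.~\eqref{Ea}, \eqref{eom2} and~\eqref{TH} imply
\begin{equation}
\Phi\le\frac{\hat n}{1.51}\int_r^{r_h}b\,\dd r,\qquad f\ge\frac{\cV_h}{3b_h^4b_h'}\int_r^{r_h}b^3\,\dd r .
\end{equation}
By the Cauchy--Schwarz inequality, $(\int b)^2\le\int b^3\int b^{-1}$. Since $b'$ increases with $r$, we also have $\int_r^{r_h}\dd r/b\le\log(1/y)/b'(r)$. Using~\eqref{local} and~\eqref{bprime},
\begin{equation}
\cE=\frac{b^2\Phi^2}{f}\le\frac{3\tn_h^2}{1.51^2\,\cV_h}\,y^{1.46}\log\frac1y
\le\frac{3\times5.05\times0.38}{1.51^2\times1.46\,e}\,\tau_h^2\le0.64\,\tau_h^2 .
\end{equation}
This completes the derivation of~\eqref{Fbounds}.

\end{document}
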